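\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\res}{\operatorname{res}}
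\newcommand{\St}{\operatorname{St}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\hO}{\widehat O}
\newcommand{\hR}{\widehat R}
\newcommand{\hK}{\widehat K}
\newcommand{\hP}{\widehat P}

\title[Filtrations of vector bundles on the projective line]{Filtrations of vector bundles on the projective line over principal ideal domains and number rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hanna proved in 1978 that every vector bundle on the projective line over
a Euclidean domain has a filtration with line bundles as quotients. We show
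that this fails for principal ideal domains, and we find the exact
obstruction. Bundles of rank at least three are filtered over every
Dedekind domain. Over a principal ideal domain, a bundle of rank two is
filtered if and only if its degree is odd or a linking form on its first
cohomology bounds a lattice. Over a ring of $S$-integers the only
obstruction is a Chern class, and all bundles are filtered if and only if
the class number is odd.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a Dedekind domain which is not a field, let $K$ be its fraction
field, and put $X=\PP^1_A$. A \emph{vector bundle} is a locally free sheaf
of finite rank, and a \emph{subbundle} is a subsheaf with locally free
quotient. The \emph{degree} of a bundle on $X$ is its degree on $\PP^1_K$.
A bundle $E$ is \emph{filtered} if it has subbundles
\[
 0=E_0\subset E_1\subset\cdots\subset E_r=E
\]
such that every $E_i/E_{i-1}$ is a line bundle. Each line bundle on $X$ has
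the form $\fa\otimes\cO(n)$ for a fractional ideal $\fa$.

Over a field, every bundle on the projective line is a sum of line bundles.
Over $A$ this fails, because the splitting type can jump at a prime; see
\cite{Hanna1976} for the case without jumps. The substitute is a theorem of
Hanna \cite{Hanna1978}: if $A$ is Euclidean, every bundle on $X$ is
filtered. Smirnov and Yakovenko \cite{SY2017} turned its proof into an
algorithm, which makes a matrix in $\mathrm{GL}_2(A[z,z^{-1}])$ triangular
by multiplying on one side over $A[z]$ and on the other over $A[z^{-1}]$.
Later work classifies special families of bundles of rank two and finds
line subbundles of small degree over $\Z$
\cite{Smirnov2016,SS2020,Yakovenko}; see the survey \cite{Iakovenko2017}.
That work is set over Dedekind domains, but the general existence theorem
available to it is still Hanna's. This leaves the following question.

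\begin{question}\label{q:pid}
If $A$ is a principal ideal domain, is every vector bundle on $\PP^1_A$
filtered?
\end{question}

By a \emph{ring of $S$-integers} we mean the ring of elements of a global
field which are integral outside a finite nonempty set $S$ of places
containing the archimedean ones. These rings are the main arithmetic
examples, and many of them are not Euclidean.

\begin{problem}\label{p:arith}
Determine the filtered bundles on $\PP^1_A$ when $A$ is a ring of
$S$-integers. For which such rings are all bundles filtered?
\end{problem}

We know of no earlier answer to either, and we settle both.
Theorem~\ref{thm:higher} shows that bundles of rank at least three are
filtered over every Dedekind domain. Theorem~\ref{thm:counter} answers
Question~\ref{q:pid} negatively with an explicit $2\times2$ matrix.
Corollary~\ref{cor:pid} determines the filtered bundles over every principal
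ideal domain. In particular, all bundles are filtered exactly when the
second residue map of Witt groups
\begin{equation}\label{eq:residue}
 W(K)\longrightarrow\bigoplus_{\fp\ne0}W(\kappa(\fp)),
 \qquad \kappa(\fp)=A/\fp,
\end{equation}
is surjective. Theorem~\ref{thm:arith} and Corollary~\ref{cor:odd} solve
Problem~\ref{p:arith}: a bundle $E$ of rank two is filtered exactly when
$c_2(E\otimes L)=0$ for some line bundle $L$, and all bundles are filtered
exactly when the class number is odd. No characteristic is excluded.

One step of our method resembles Chen's proof of the stacked bases property for rings of
integer-valued polynomials \cite[\S2]{Chen2026}. Chen finds a summand of
rank one by solving the problem on a determinant locus and then making
corrections that are trivial along that locus, so that they create no new
bad points. In Proposition~\ref{prop:realize} we replace a line $s$ in $E$
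by a line $t$, prescribed on a component of the locus $s\wedge t=0$ and
corrected at infinity by an interpolation that is trivial on this component.
Repeating the step gives a Euclidean algorithm in the variable $z$ which
needs no Euclidean algorithm in $A$. The criterion itself is analogous to
the Euler class criteria on affine schemes \cite{BS2000}, which do not
apply to $X$. Other sources are credited where they are used.

\section{Patching and bundles of higher rank}
Primes of $A$ are understood to be nonzero, and a subscript $K$ denotes
extension of scalars. For a finitely generated projective $A$-module $H$,
let $\mathbf H$ be the associated vector bundle over $\Spec A$, viewed as a
scheme. An element of $H$ is \emph{unimodular} if it is nonzero in
$H/\fp H$ for every prime $\fp$.

Our first theorem reduces both problems to rank two.
\begin{theorem}\label{thm:higher}
Over a Dedekind domain $A$, every vector bundle of rank at least three on
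$\PP^1_A$ is filtered.
\end{theorem}

We begin with a form of the familiar principle that subsets of codimension
two in an affine space can be avoided.
\begin{lemma}\label{lem:patch}
Let $H$ be projective of finite rank at least two. Let $W\subset\mathbf H$
be closed, with $W_K$ of codimension at least two in $\mathbf H_K$, and let
$Y\subsetneq\mathbf H_K$ be closed. Fix $x_0\in H$ and a nonzero ideal
$\fm$. Suppose that for each prime $\fp$ some element of $H/\fp H$ lies
outside $W$, and that $x_0\bmod\fp$ is such an element when
$\fp\supseteq\fm$. Then some $x\in x_0+\fm H$ lies outside $Y$ and defines a
section of $\mathbf H$ disjoint from $W$.
\end{lemma}
\begin{proof}
Choose a polynomial $f$ of degree $e\ge1$ on $H_K$ vanishing on $W_K\cup Y$.
Choose $v\in H$ at which its leading form is nonzero, and scale $f$ so that
$f(x+Tv)$ is monic of degree $e$ in $T$. The image of $W_K$ in $H_K/Kv$ is
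not dense. Hence some nonzero polynomial $g$ with $g(x+Tv)=g(x)$ vanishes on
$W_K$.

Choose $0\ne N\in\fm$ so that, over $A[1/N]$, both $f$ and $g$ are defined
and vanish on $W$. We may also assume that every residue field of $A[1/N]$
has more than $e$ elements. Indeed, the primes with smaller residue field
contain $\prod_{2\le i\le e}(a^i-a)$ for every $a\in A$, and this product is
nonzero for some $a$.

The Chinese remainder theorem gives $x_1\in x_0+\fm H$ lying outside $W$
modulo every prime containing $N$. Since $x_1+NH$ is Zariski dense, we may
take $g(x_1)\ne0$. Let $\Sigma$ be the finite set of primes of $A[1/N]$
containing $g(x_1)$. Choose $T\in NA$ so that $f(x_1+Tv)$ is nonzero and is
a unit at each prime of $\Sigma$, and put $x=x_1+Tv$. At primes containing
$N$ the reduction has not changed. At primes of $\Sigma$ the value $f(x)$ is
a unit, and at all other primes $g(x)=g(x_1)$ is a unit.
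\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $E$ have rank $r\ge3$. Its fibres over $\Spec A$ have only finitely many
splitting types $\bigoplus\cO(e_i)$; choose $e\ge1$ with $|e_i|\le e$ for all
of them. For $n>e$ the module $H=\Hom(E,\cO(n))$ is projective and commutes
with base change. The maps which are not surjective form a closed set
$W_0\subset\mathbf H$. Vanishing at a given point imposes $r$ independent
conditions, so $W_{0,K}$ has codimension at least $r-1$. In homogeneous
coordinates $u,v$, the map $(u^{n-e_1},v^{n-e_2},0,\ldots,0)$ is surjective
on a given fibre. Lemma~\ref{lem:patch} therefore gives a surjection
$E\to\cO(n)$. Passing to the kernel, we reduce to $r=3$.

Now choose $n>e$ with $\deg E-n=2k+1$ and $k\le-4e$. Let $W$ be the union of
$W_0$ and the set of surjections whose kernel is not
$\cO(k+1)\oplus\cO(k)$. It is closed by semicontinuity. On each fibre, the
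matrix
\[
 \begin{pmatrix}u^*&0\\ v^*&u^*\\ 0&v^*\end{pmatrix},
\]
with exponents determined by the degrees, embeds $\cO(k+1)\oplus\cO(k)$ as a
subbundle with quotient $\cO(n)$. Thus every fibre of $\mathbf H$ has a
rational point outside $W$.

We estimate the codimension of $W_K$ over an algebraic closure of $K$. The
kernels to be excluded are $N_j=\cO(k+1+j)\oplus\cO(k-j)$ with $j\ge1$ and
$k+1+j\le e$. A surjection is determined up to a scalar by its kernel, and
$\Aut N_j$ acts freely on the embeddings of $N_j$. Since
$\dim\Aut N_j=2j+4$ and $\chi(N_j^\vee\otimes E)=\dim H_K+3$, the
surjections with kernel $N_j$ have codimension at least
\[
 2j-h^1(N_j^\vee\otimes E)=2j-\sum_{i=1}^3\max(0,k+j-e_i).
\]
The sum is zero if $k+j\le-e$. Otherwise $j\ge3e+1$ and the sum is at most
$6e$. In both cases the codimension is at least two.

By Lemma~\ref{lem:patch} there is a surjection $E\to\cO(n)$ whose kernel $N$
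restricts to $\cO(k+1)\oplus\cO(k)$ on every fibre. By base change,
$H^0(X,N(-k-1))$ is an invertible $A$-module, and it generates a line
subbundle of $N(-k-1)$.
\end{proof}

\section{A counterexample for principal ideal domains}
Let $\Sigma\subset\RR[x,y]$ be the multiplicative set of polynomials whose
leading form has no zero on $\RR^2\setminus\{0\}$, and put
$A=\Sigma^{-1}\RR[x,y]$. A maximal ideal of $\RR[x,y]$ contains monic
polynomials $p(x)$ and $q(y)$ of equal degree, hence it contains
$p^2+q^2\in\Sigma$. Thus $A$ is a factorial domain of dimension one, that
is, a principal ideal domain. Principal ideal domains with nontrivial
$SK_1$ were constructed by Ischebeck \cite{Ischebeck1980} and Grayson
\cite{Grayson1981}, and our ring is in the same spirit.

The following bundle answers Question~\ref{q:pid}. As in
\cite[\S3]{Chen2026}, the obstruction is visible on real points.
\begin{theorem}\label{thm:counter}
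Let $A=\Sigma^{-1}\RR[x,y]$, and let $E$ be obtained by gluing trivial
bundles on $\Spec A[z]$ and $\Spec A[z^{-1}]$ by the matrix
\[
 \sigma=\begin{pmatrix}xz&-y\\ y&xz^{-1}\end{pmatrix},
 \qquad \det\sigma=x^2+y^2\in A^\times.
\]
Then $E$ has no line subbundle.
\end{theorem}
\begin{proof}
The columns of $\sigma$ express the basis over $A[z^{-1}]$ in the basis over
$A[z]$. A line subbundle would be defined over $\RR[x,y][1/f]$ for some
$f\in\Sigma$ divisible by $x^2+y^2$. Choose a circle $C$ about the origin,
of radius $\rho$ so large that $f$ has no zero on $C$. On the torus
$C\times\PP^1(\RR)$ we obtain a real plane bundle with a line subbundle. It
is oriented, because $\det\sigma>0$. Reflection in the line subbundle
reverses the orientation, so the Euler number is zero.

On the other hand, the first basis vector over $A[z^{-1}]$ extends to the
global section $(xz,y)$. Write $(x,y)=(\rho\cos\theta,\rho\sin\theta)$. The
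section vanishes on the torus only where $z=0$ and $\theta\in\{0,\pi\}$. At
both points its Jacobian determinant with respect to $(\theta,z)$ is
$-\rho^2$. The Euler number is therefore $\pm2$, a contradiction.
\end{proof}

\section{Linking forms and lattices}
Let $A$ again be any Dedekind domain, and fix a fractional ideal $\ft$. A
\emph{linking form} is a finitely generated torsion module $M$ with a
nondegenerate symmetric bilinear form $M\times M\to K/\ft$. Its \emph{order}
is $\fo(M)=\prod_\fp\fp^{\operatorname{length}M_\fp}$. It is
\emph{metabolic} if some submodule equals its own orthogonal complement. We
write $-M$ for $M$ with the opposite form.

Let $(V,q)$ be a nondegenerate symmetric bilinear space over $K$. The dual
of a lattice $\Gamma\subset V$ is
$\Gamma^\#=\{x\in V:q(x,\Gamma)\subseteq\ft\}$. If
$\Gamma\subseteq\Gamma^\#$, then $\partial\Gamma=\Gamma^\#/\Gamma$ is a
linking form. We say that $M$ \emph{bounds} $\Gamma$ if
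$M\cong\partial\Gamma$, and that $M$ \emph{bounds} if it bounds some
lattice. Write $\Gamma=\bigoplus_{i=1}^n\fg_iv_i$ and $\fg=\prod\fg_i$. The
Steinitz class of $\Gamma$ is $\St(\Gamma)=[\fg]\in\Pic A$, and
\begin{equation}\label{eq:order}
 \fo(\partial\Gamma)=\det\bigl(q(v_i,v_j)\bigr)\,\fg^2\,\ft^{-n}.
\end{equation}

We use the following classical facts; see \cite[Chapter~IV]{MH1973} and
\cite[\S4.2]{Ranicki1981}. Choose a uniformizer and a local generator
$\tau_\fp$ of $\ft$ at each prime. The Witt group of linking forms modulo
metabolic forms is then identified with $\bigoplus_\fp W(\kappa(\fp))$. The
$\fp$-component of the class of $M$ has rank congruent to the length of
$M_\fp$ modulo two. The $\fp$-component of the class of $\partial\Gamma$ is
the second residue of $\tau_\fp^{-1}q$.

The constructions in the next lemma are standard, but we need to keep track
of the ambient spaces.
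\begin{lemma}\label{lem:link}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For any lattice $\Gamma$, put $\Gamma_0=\Gamma\cap\Gamma^\#$. Then
$\partial\Gamma_0=\Gamma/\Gamma_0\perp\Gamma^\#/\Gamma_0$.
\item If $M\perp M'$ bounds a lattice in $V$ and $M'$ bounds a lattice in
$V'$, then $M$ bounds a lattice in $V\perp-V'$.
\item If $M$ has the same Witt class as $\partial\Gamma'$ for a lattice
$\Gamma'\subset V'$, then $M$ bounds a lattice in $V'\perp V''$, where $V''$
has even dimension and determinant $\pm1$ modulo squares.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $\Gamma_0^\#=\Gamma+\Gamma^\#$. For (ii), the form
$M\perp M'\perp-M'$ bounds a lattice in $V\perp-V'$. The diagonal $\Delta$ of
the last two factors is isotropic, and its preimage is a lattice with
boundary $\Delta^\perp/\Delta\cong M$.

For (iii), the form $M\perp-\partial\Gamma'$ is stably metabolic. By (ii),
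it suffices to show that a metabolic form $M_1$ bounds a lattice in a space
of even dimension and determinant $\pm1$. Let $N=N^\perp\subset M_1$. Choose
a surjection $\pi:Q\to M_1$ with $Q$ free, and lift the form to a symmetric
form $q_0:Q\times Q\to K$. Equip $Q_K\oplus Q_K^\vee$ with
\[
 q\bigl((x,f),(x',f')\bigr)=-q_0(x,x')+f(x')+f'(x),
\]
and put $\Gamma=\pi^{-1}(N)\oplus\Hom(Q,\ft)$. Then
$\Gamma\subseteq\Gamma^\#$. The map $x\mapsto(x,q_0(x,\cdot))$ sends $Q$
into $\Gamma^\#$, preserves the forms, and takes $x$ into $\Gamma$ exactly
when $\pi(x)=0$. So $M_1$ embeds in $\partial\Gamma$. By \eqref{eq:order},
$\fo(\partial\Gamma)=\fo(M_1/N)^2=\fo(M_1)$, and the embedding is onto.
\end{proof}

In particular, when $\ft=A$, a linking form bounds if and only if its class
lies in the image of \eqref{eq:residue}. The following normalization of
Steinitz classes is the one preserved by our induction.
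\begin{definition}
A lattice $\Gamma\subseteq\Gamma^\#$ of rank $n\ge1$ is \emph{balanced} if
either $n=2j+1$ and $\St(\Gamma)=j[\ft]$, or $n=2j$ and
$\St(\Gamma)=(j+1)[\ft]$.
\end{definition}

In the arithmetic case, a condition on the order is enough to produce a
balanced lattice.
\begin{lemma}\label{lem:arithlattice}
Let $A$ be a ring of $S$-integers. If $[\fo(M)]=-[\ft]$ in $\Pic A$, then
$M$ bounds a balanced lattice.
\end{lemma}
\begin{proof}
Write $\fo(M)=c\ft^{-1}$, so that $c\in\ft$. The lattice $A$ with the form
$\langle c\rangle$ has a boundary of the same order. The difference of the
two Witt classes thus lies in $\bigoplus I(\kappa(\fp))$, where $I$ denotes
the ideal of forms of even rank. For a finite field $\kappa$, the signed
discriminant is an isomorphism
$I(\kappa)\cong\kappa^\times/\kappa^{\times2}$.

We have $SK_1(A)=0$ by \cite{BMS1967}. Equivalently, the tame symbol
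$K_2(K)\to\bigoplus\kappa(\fp)^\times$ is surjective
\cite[\S13]{Milnor1971}. Both residues of the form
$\langle1,-a,-b,ab\rangle$ at $\fp$ have even rank, and their signed
discriminants equal the tame symbol of $\{a,b\}$ modulo squares. Hence the
difference above is the residue of a sum $q_1$ of such forms.

By Lemma~\ref{lem:link}(iii), $M$ bounds a lattice $\Gamma$ in
$\langle c\rangle\perp q_1\perp V''$. This space has odd dimension $2j+1$
and determinant $\pm c$ modulo squares. So \eqref{eq:order} gives
$c\ft^{-1}=cx^2\fg^2\ft^{-2j-1}$ for some $x\in K^\times$. It follows that
$x\fg=\ft^j$.
\end{proof}

\section{Fractions and their reciprocals}
Put
\[
 R=A[z],\qquad \hO=A[[z^{-1}]],\qquad \hR=A((z^{-1})),\qquad
 \hK=K\otimes_A\hR,
\]
and let $\res:\hK\to K$ be the coefficient of $z^{-1}$. Monic polynomials
are units of $\hR$. An element of $\hK$ lies in $K[z]+\ft\hR$ exactly when
the coefficients of all its negative powers of $z$ lie in $\ft$.

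The following objects will encode the zeros of a section of a bundle.
\begin{definition}
A \emph{fraction} is a pair $(\ft,\varphi)$, where $\ft$ is a fractional
ideal and $\varphi\in\hK/(K[z]+\ft\hR)$, such that the annihilator
$I_\varphi\subseteq R$ contains a monic polynomial. The least degree of such
a polynomial is $\nu(\varphi)$.

Let $F\in I_\varphi$ be monic of degree $m\ge1$. Then $\varphi=\gamma/F$ for
some $\gamma\in K[z]$. Since $\gamma$ may be changed by $\ft R$, it can be
chosen coprime to $F$ in $K[z]$. For any such choice, take $\gamma'\in K[z]$
with $\gamma\gamma'\equiv-1\pmod F$. We call $(\ft^{-1},\gamma'/F)$ a
\emph{reciprocal} of $(\ft,\varphi)$ of \emph{degree} $m$. A fraction is
\emph{null} if finitely many reciprocals lead from it to a fraction with
$\varphi=0$.
\end{definition}

The ideal $I_\varphi$ also contains a nonzero constant, and it consists of
the $u\in R$ with $\res(uR\varphi)\subseteq\ft$. Therefore
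\[
 M_\varphi=R/I_\varphi,\qquad (u,v)\longmapsto\res(uv\varphi)\in K/\ft,
\]
is a linking form. It is a version of the residue form of Scheja and Storch
\cite{SS1975}; compare also the B\'ezout forms of rational functions in
\cite{Cazanave2012}.

We first record how this form changes under a reciprocal.
\begin{lemma}\label{lem:invariant}
Let $(\ft^{-1},\varphi')$ be a reciprocal of $(\ft,\varphi)$ of degree $m$.
Then
\[
 [\fo(M_{\varphi'})]=[\fo(M_\varphi)]-m[\ft].
\]
If $\ft=A$, then $M_\varphi$ bounds if and only if $M_{\varphi'}$ bounds.
\end{lemma}
\begin{proof}
The pairing $\res(uv/F)$ is perfect on the free module $B=R/(F)$. For the
form $q(u,v)=\res(\gamma uv/F)$ on $B_K$ we therefore have
$B^\#=\ft\gamma^{-1}B$. Put $B_0=B\cap B^\#$. Then $B/B_0=M_\varphi$, and
multiplication by $\gamma^{-1}$ identifies $\ft\otimes M_{\varphi'}$ with
$B^\#/B_0$. Comparing orders gives
\[
 \fo(M_\varphi)\,\fo(M_{\varphi'})^{-1}=\ft^m\,N_{B_K/K}(\gamma)^{-1}.
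\]
If $\ft=A$, the identification is an isometry
$-M_{\varphi'}\cong B^\#/B_0$. Parts (i) and (ii) of Lemma~\ref{lem:link}
finish the proof.
\end{proof}

The next lemma is the Euclidean algorithm in the variable $z$.
\begin{lemma}\label{lem:euclid}
If $I_\varphi$ contains a monic polynomial $F$ of degree $m\ge2$, then
$(\ft,\varphi)$ has a reciprocal $(\ft^{-1},\varphi')$ of degree $m$ with
$\nu(\varphi')\le m-1$.
\end{lemma}
\begin{proof}
Let $V\subset R$ be the module of polynomials of degree less than $m$, and
write $\varphi=\gamma_0/F$ with $\gamma_0\in V_K$. Let $\fc$ be the
fractional ideal generated by $\ft$ and the coefficients of $\gamma_0$. Put
$H=\fc V$ and $\fm=\ft\fc^{-1}$. For $\fp\supseteq\fm$ we have
$\gamma_0\notin\fp H$. Apply Lemma~\ref{lem:patch}, with $W$ the zero section
and $Y$ the set of polynomials not coprime to $F$. We obtain
$\gamma\in\gamma_0+\ft V$ which is unimodular in $\fc V$ and coprime to $F$.

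Let $\varphi'=\gamma'/F$ be the corresponding reciprocal. For
$c\in\fc^{-1}\subseteq\ft^{-1}$ we have $c\gamma\in V$ and
$c\gamma\varphi'=-c/F=0$. Thus, for every prime $\fp$, the ideal
$I_{\varphi'}$ contains a polynomial of degree less than $m$ which is nonzero
modulo $\fp$. By Nakayama's lemma, $1,z,\ldots,z^{m-2}$ generate
$M_{\varphi'}$ over $A$. Hence $\nu(\varphi')\le m-1$.
\end{proof}

If $\nu(\varphi)\le1$, then $\varphi=r/(z-a)$ with $a\in A$ and $r\in K/\ft$.
In that case $M_\varphi$ is the cyclic linking form whose generator has
self-pairing $r$. For any nonzero representative $r\in K$, the fraction
$(\ft^{-1},-r^{-1}/(z-a))$ is a reciprocal of degree one.

A double pole disposes of the fractions with square numerator.
\begin{lemma}\label{lem:square}
Suppose that $yA+cA=\ft$ with $c\ne0$, and let $a\in A$. Then the fraction
$\bigl(\ft,\,y^2c^{-1}/(z-a)\bigr)$ is null.
\end{lemma}
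\begin{proof}
We may assume $y\ne0$. Pass to the reciprocal
$(\ft^{-1},\varphi_1)$, where $\varphi_1=r_1/(z-a)$ and $r_1=-c/y^2$. The
ideals $y\ft^{-1}$ and $c\ft^{-1}$ are coprime, so $cA+y^2\ft^{-1}=\ft$.
Choose $a'\in A$ with $ca'\equiv-y\pmod{y^2\ft^{-1}}$. Then $ca'\in yA$,
whence $a'\ft\subseteq yA$. Modulo $\ft^{-1}$ we get $r_1a'\equiv1/y$ and
$r_1a'^2\equiv a'/y\equiv0$. With $w=z-a+a'$ it follows that
\[
 \varphi_1=\frac{r_1}{w}+\frac{r_1a'}{w^2}+\frac{r_1a'^2}{w^2(w-a')}
 =\frac{(y-cw)/y^2}{w^2}
 \quad\text{in }\hK/(K[z]+\ft^{-1}\hR).
\]
The corresponding reciprocal is $(\ft,-(y+cw)/w^2)$. This is zero, because
$y,c\in\ft$.
\end{proof}

A bounding lattice now tells us which reciprocals to take.
\begin{proposition}\label{prop:null}
If $\nu(\varphi)\le1$ and $M_\varphi$ bounds a balanced lattice, then
$(\ft,\varphi)$ is null.
\end{proposition}
\begin{proof}
Let $M_\varphi\cong\partial\Gamma$ with $\Gamma$ balanced of rank $n$, and
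let $e\in\Gamma^\#$ represent $1\in M_\varphi$. Then $\Gamma^\#=\Gamma+Ae$
and $\varphi=r/(z-a)$ with $r=q(e,e)$. We use induction on $n$, for all
$\ft$ at once.

If $n=1$, then $\Gamma=Av$ and $\Gamma^\#=\ft c^{-1}v$, where $c=q(v,v)$.
Thus $e=yc^{-1}v$ with $yA+cA=\ft$, and $r=y^2/c$. Lemma~\ref{lem:square}
applies.

Let $n\ge2$. Apply Lemma~\ref{lem:patch} to $H=\Gamma^\#$, with $W$ the zero
section and $\fm$ the annihilator of $M_\varphi$. It allows us to assume
that $e$ is unimodular in $\Gamma^\#\cong\Hom(\Gamma,\ft)$. If $r=0$ there
is nothing to prove, so let $r\ne0$. Since $q(e,\Gamma)=\ft$, we can write
\[
 \Gamma=\Gamma'\oplus\ft f,\qquad \Gamma'=\Gamma\cap e^\perp,\qquad q(e,f)=1.
\]
The dual of $\Gamma'$ in $e^\perp$ is the orthogonal projection of
$\Gamma^\#=\Gamma+Ae$. It equals $\Gamma'+\ft f'$, where $f'=f-e/r$.

Put $\Gamma_1=\ft^{-1}\Gamma'$. With respect to the ideal $\ft^{-1}$, its
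dual is $\Gamma_1+Af'$. From $\ft f\subseteq\Gamma$ we get
$q(f,f)\in\ft^{-1}$, and so
\[
 q(f',f')=q(f,f)-1/r\equiv-1/r\pmod{\ft^{-1}}.
\]
Hence $\partial\Gamma_1$ is the linking form of the reciprocal
$(\ft^{-1},-r^{-1}/(z-a))$. Finally, $\St(\Gamma_1)=\St(\Gamma)-n[\ft]$.
This is $(j+1)[\ft^{-1}]$ if $n=2j+1$, and $(j-1)[\ft^{-1}]$ if $n=2j$. So
$\Gamma_1$ is balanced of rank $n-1$, and the induction applies.
\end{proof}

\section{Bundles of rank two}
Let $E$ be a bundle of rank two on $X$, and fix an isomorphism
$\det E\cong\Lambda\otimes\cO(d)$ with $\Lambda$ a fractional ideal. We
identify $\cO(1)$ with $\cO(\infty)$. Let $P$ be the module of sections of
$E$ over $\Spec R$, and $P_\infty$ the $\hO$-module of sections of its
completion along $\infty$. Put $\hP=P\otimes_R\hR=P_\infty\otimes_{\hO}\hR$.
The determinant gives an alternating form $\wedge$ with
$\bigwedge^2P=\Lambda R$ and $\bigwedge^2P_\infty=z^d\Lambda\hO$. Since $P$
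is projective and $R=K[z]\cap\hR$, we have $P=P_K\cap\hP$.

For Chern classes on $X$ we refer to \cite[\S\S20.1--20.2]{Fulton1998}. With
$h=c_1(\cO(1))$ we have $h^2=0$ and $\CH^2(X)=\Pic(A)h$. Write
$c_1(E)=\alpha+dh$ and $c_2(E)=\beta h$. If $c_1(L)=\mu+nh$, then
\begin{equation}\label{eq:chern}
 c_2(E\otimes L)=\bigl(\beta+n\alpha+(d+2n)\mu\bigr)h.
\end{equation}
If a section of $E$ has a zero scheme $Z$ of finite length, then $\beta$ is,
up to sign, the class of $\fo(\cO_Z)$.

Suppose for the moment that $\det E=\cO$, and put $N=z^{-1}P_\infty$. Then
$H^1(X,E(-1))=\hP/(P+N)$. An element $x\in\hP$ representing a torsion class
can be written $x=x_++x_-$ with $x_+\in P_K$ and $x_-\in N_K$. On the torsion
submodule of $H^1(X,E(-1))$ define
\[
 \lambda_E(x,y)=\res(x_+\wedge y)\in K/A.
\]
The residue vanishes on $P_K\wedge P_K$ and on $N_K\wedge N_K$, so this does
not depend on the decomposition of $x$. Moreover
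$\lambda_E(x,y)-\lambda_E(y,x)=\res(x\wedge y)=0$ in $K/A$, and
$\lambda_E(x,y)=0$ for $x\in P+N$. Thus $\lambda_E$ is well defined and
symmetric. It is the form induced by Serre duality, and
Lemma~\ref{lem:compare} will show that it is nondegenerate. If
$\det E\cong\cO(d)$ with $d$ even, we put $\lambda_E=\lambda_{E(-d/2)}$.

Our first criterion holds over every Dedekind domain.
\begin{theorem}\label{thm:main}
Let $E$ have rank two, with $\det E\cong\cO(d)$ and $c_2(E)=0$. Then $E$ has
a subbundle isomorphic to $\cO(-n)$ for some $n$ if and only if either $d$ is
odd, or $d$ is even and $\lambda_E$ bounds.
\end{theorem}

Over a principal ideal domain the hypotheses are automatic, and we obtain a
complete classification.
\begin{corollary}\label{cor:pid}
Let $A$ be a principal ideal domain. A bundle $E$ on $\PP^1_A$ fails to be
filtered if and only if it has rank two and even degree and $\lambda_E$ does
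not bound. All bundles on $\PP^1_A$ are filtered if and only if the residue
map \eqref{eq:residue} is surjective.
\end{corollary}

In the arithmetic case no restriction on the determinant is needed.
\begin{theorem}\label{thm:arith}
Let $A$ be a ring of $S$-integers. A bundle $E$ of rank two on $\PP^1_A$ is
filtered if and only if $c_2(E\otimes L)=0$ for some line bundle $L$.
\end{theorem}

This answers the second part of Problem~\ref{p:arith} as follows.
\begin{corollary}\label{cor:odd}
Let $A$ be a ring of $S$-integers. All bundles on $\PP^1_A$ are filtered if
and only if the class number of $A$ is odd.
\end{corollary}

\subsection{Admissible lines}
An \emph{admissible line} is a map $\fa\otimes\cO(-n)\to E$ which vanishes
nowhere on the section $\infty$ and nowhere on $\PP^1_K$. It is given by an
element $s\in P_K$, unimodular over $K[z]$, such that $\fa s\subseteq P$ and
$\fa z^{-n}\hO s$ is a direct summand of $P_\infty$.

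Admissible lines exist for every $\fa$ and all large $n$. Indeed, the
restriction of $E\otimes\fa^{-1}(n)$ to $\infty$ is projective of rank two
over $A$, so it has a unimodular element. For large $n$ this element lifts to
a global section, and the sections vanishing on $\infty$ generate the bundle
on $\Spec K[z]$. Since the rank exceeds the dimension of this curve, a
general lift has no zero on it.

Fix an admissible line, and put $\fa'=\Lambda\fa^{-1}$ and
$\ft=\fa\fa'^{-1}$. Choose $t_K\in P_K$ and $t_\infty\in\hP_K$ with
$s\wedge t_K=s\wedge t_\infty=1$ and
\begin{equation}\label{eq:split}
 P_\infty=\fa z^{-n}\hO s\oplus\fa'z^{n+d}\hO t_\infty.
\end{equation}
Then $t_K=t_\infty+\psi s$ for some $\psi\in\hK$. Changing $t_K$ changes
$\psi$ by an arbitrary element of $K[z]$. Changing $t_\infty$ changes it by
an arbitrary element of $\ft z^{-2n-d}\hO$. So the class $\varphi$ of $\psi$
modulo $K[z]+\ft\hR$ depends only on $s$.

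This class determines the zeros of the line.
\begin{lemma}\label{lem:zeros}
The pair $(\ft,\varphi)$ is a fraction, and the zero scheme of the line is
$\Spec R/I_\varphi$. In particular, the line is a subbundle if and only if
$\varphi=0$.
\end{lemma}
\begin{proof}
From $P=P_K\cap\hP$ and \eqref{eq:split} we get
\begin{equation}\label{eq:P}
 P=\{at_K+bs:\ a\in\fa'R,\ b\in K[z],\ a\psi+b\in\fa\hR\}.
\end{equation}
Hence $s\wedge P=\fa'I_\varphi$, so $I_\varphi$ is the ideal of the zero
scheme. This scheme is closed in $X$ and disjoint from $\infty$. It is
therefore finite over $A$, and $I_\varphi$ contains a monic polynomial.
\end{proof}

\subsection{Modification along the determinant locus}
Say that $\ft$ \emph{capitulates} if there is a monic $\Phi\in A[y]$ of
positive degree, with $\Phi(0)=1$, such that $\ft\otimes_AA[y]/(\Phi)$ is free
of rank one. If $\ft$ capitulates, so does $\ft^{-1}$.

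This condition holds in the two cases that we need.
\begin{lemma}\label{lem:capitulate}
Principal ideals capitulate. In a ring of $S$-integers, every fractional
ideal capitulates.
\end{lemma}
\begin{proof}
For a principal ideal take $\Phi=y+1$. In the arithmetic case write
$\ft=(p,q)$ with $pq\ne0$, and $\ft^\ell=(\tau)$ with $\ell\ge1$. The elements
$p_1=p^\ell/\tau$ and $q_1=(-q)^\ell/\tau$ of $A$ are coprime. Since
$A/(p_1)$ and $A/(q_1)$ are finite, there is $k\ge2$ with
$p_1^k+q_1^k\equiv1\pmod{p_1q_1}$. The monomials of degree $k-2$ in
$p_1,q_1$ generate $A$. So there is a binary form $\Theta$ of degree $k-2$
over $A$ such that
\[
 \Omega(u,v)=u^k+v^k+uv\,\Theta(u,v)
\]
satisfies $\Omega(q_1,p_1)=1$. Put $\Phi(y)=\Omega(y^\ell,1)$ and
$B=A[y]/(\Phi)$, which is free of rank $\ell k$. The element $py+q\in\ft B$
has norm $\pm\Omega((-q)^\ell,p^\ell)=\pm\tau^k$. This norm generates
$\ft^{\ell k}$, so $py+q$ generates $\ft B$.
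\end{proof}

The central step is that every reciprocal is realized inside the same
bundle.
\begin{proposition}\label{prop:realize}
Let $E$ have an admissible line with ideal $\fa$ and fraction
$(\ft,\varphi)$, and suppose that $\ft$ capitulates. Then every reciprocal of
$(\ft,\varphi)$ is the fraction of admissible lines
$\fa'\otimes\cO(-n')\to E$ with $n'$ arbitrarily large. In particular, if
$(\ft,\varphi)$ is null, then $E$ has a line subbundle of the form
$\fa\otimes\cO(m)$ or $\fa'\otimes\cO(m)$.
\end{proposition}
\begin{proof}
Let the reciprocal be given by $F,\gamma,\gamma'$. Choose $t_K$ so that
$\psi-\gamma/F\in\ft\hR$. Put $\Psi=\Phi(F)$. This polynomial is monic and
$\Psi\equiv1\pmod F$, so $F$ is a unit modulo $\Psi$. Since $R/(\Psi)$ is an
algebra over $A[y]/(\Phi)$, some $g\in\ft R$ generates $\ft R/\Psi\ft R$.

\emph{Interpolation at infinity.} For $k\ge1$ put
$\xi=\psi-\gamma/F-g/\Psi^k\in\ft\hR$. Let $g_1\in\ft R$ be the polynomial
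part of $\Psi^{k-1}\xi$, and set
\[
 D=F\Psi^k,\qquad G=\gamma\Psi^k+(g+\Psi g_1)F.
\]
Then $\psi-G/D=\xi-g_1/\Psi^{k-1}$ lies in $\ft z^{-1-(k-1)\deg\Psi}\hO$.
Take $k$ so large that
\begin{equation}\label{eq:approx}
 \psi-G/D\in\ft z^{-2n-d}\hO.
\end{equation}
We have $G\equiv\gamma\pmod F$. Modulo $\Psi^k$, the polynomial $G$ is
congruent to $(g+\Psi g_1)F$, which generates $\ft R/\Psi^k\ft R$. In
particular $G$ and $D$ are coprime in $K[z]$.

\emph{The new line.} Put
\[
 t=Dt_K-Gs=D\bigl(t_\infty+(\psi-G/D)s\bigr),\qquad n'=\deg D-n-d.
\]
Then $t$ is unimodular over $K[z]$ and $s\wedge t=D$. By \eqref{eq:approx},
we may replace $t_\infty$ by $t/D$ in \eqref{eq:split}. Since $D$ is monic,
this gives
\[
 P_\infty=\fa'z^{-n'}\hO t\oplus\fa z^{n'+d}\hO\cdot(-s/D).
\]
It follows that $\fa't\subseteq P_K\cap\hP=P$. So $t$ is an admissible line
with ideal $\fa'$, and we may take $t'_\infty=-s/D$.

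\emph{The new fraction.} Choose $x,y\in K[z]$ with $Gx+Dy=-1$. Then
$t'_K=xt_K+ys$ satisfies $t\wedge t'_K=1$, and
\[
 t'_K-t'_\infty=xt_K+\frac{Dy+1}{D}\,s=\frac xD\,t.
\]
The fraction of $t$ is therefore $(\ft^{-1},x/D)$. Write $\Psi^k=1+F\Theta$
with $\Theta\in R$, so that $x/D=x/F-x\Theta/\Psi^k$. Modulo $F$ we have
$x\equiv\gamma'$. Modulo $\Psi^k$, the polynomial $x\equiv-G^{-1}$ is
congruent to an element of $\ft^{-1}R$. Hence $x/D\equiv\gamma'/F$ modulo
$K[z]+\ft^{-1}\hR$. The last assertion follows by repeating the construction
and applying Lemma~\ref{lem:zeros}.
\end{proof}

\subsection{The linking form of a line}
We next compare the form attached to a line with the form attached to the
bundle.
\begin{lemma}\label{lem:compare}
Suppose that $\det E=\cO$, and let $(A,\varphi)$ be the fraction of an
admissible line with $\fa=A$. Then $\lambda_E$ is nondegenerate, and it
bounds if and only if $M_\varphi$ bounds.
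\end{lemma}
\begin{proof}
By Proposition~\ref{prop:realize} and Lemma~\ref{lem:invariant}, we may pass
to a reciprocal and assume $n\ge\max(1,\nu(\varphi))$. Let $V\subset R$ be the
module of polynomials of degree less than $n$, so that $R=I_\varphi+V$. On
$V_K$ put $q(u,v)=\res(uv\psi)$. Then
\[
 V_0:=V\cap I_\varphi=\{u\in V:q(u,V)\subseteq A\}.
\]
Let $\Gamma$ be the image of $V$ in the quotient of $V_K$ by the radical of
$q$. The image of $V_0$ is $\Gamma_0=\Gamma\cap\Gamma^\#$. Since $V_0$
contains the intersection of $V$ with the radical, we have
$\Gamma/\Gamma_0=M_\varphi$.

Now $N=z^{-n-1}\hO s\oplus z^{n-1}\hO t_\infty$ and
$\hR=I_\varphi+z^{n-1}\hO$. By \eqref{eq:P}, every class in $\hP/(P+N)$ is
represented by $cs$ for some $c\in\hR$. This class is zero exactly when
$c\equiv a\psi+b\pmod{z^{-n-1}\hO}$ for some $a\in V_0$ and $b\in K[z]$.
Sending $cs$ to the functional $v\mapsto\res(cv)$ therefore identifies
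$H^1(X,E(-1))$ with $\Hom(V,A)/q(V_0,\cdot)$. The torsion submodule of the
latter is $\Gamma^\#/\Gamma_0$.

Suppose that $cs$ corresponds to $q(a,\cdot)$ with $a\in V_K$. Then
$c=a\psi+b+c_-$ with $b\in K[z]$ and $c_-\in z^{-n-1}\hO_K$, and
\[
 cs=(at_K+bs)+(c_-s-at_\infty)\in P_K+N_K.
\]
If $c's$ corresponds to $q(a',\cdot)$, it follows that
$\lambda_E(cs,c's)=-\res(ac')=-q(a,a')$. Thus
$-\lambda_E\cong\Gamma^\#/\Gamma_0$. By Lemma~\ref{lem:link}(i),
$M_\varphi\perp-\lambda_E\cong\partial\Gamma_0$. So $\lambda_E$ is
nondegenerate, and Lemma~\ref{lem:link}(ii) gives the equivalence.
\end{proof}

\subsection{Proofs of the criteria}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Lambda=A$. If $d$ is even, twist $E$ so that $d=0$. In that case a
subbundle $\cO(-n)$ is an admissible line with $\varphi=0$, and $\lambda_E$
bounds by Lemma~\ref{lem:compare}. This proves necessity.

For sufficiency, choose an admissible line with $\fa=A$, so that
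$\fa'=\ft=A$. By Lemma~\ref{lem:euclid} and Proposition~\ref{prop:realize},
we may assume $\nu(\varphi)\le1$. By \eqref{eq:chern} we have $c_2(E(n))=0$,
so $\fo(M_\varphi)$ is principal. It suffices to find an admissible line with
$\fa=A$ whose fraction is null.

\emph{Case 1: $d=0$ and $\lambda_E$ bounds.} By Lemma~\ref{lem:compare},
$M_\varphi$ bounds a lattice $\Gamma$. In the notation of \eqref{eq:order},
$\fg^2=(\tau)$ is principal. The lattice $\fg^{-1}$ with the form
$(x,y)\mapsto\tau xy$ has zero boundary. Its orthogonal sum with $\Gamma$ is
free, hence balanced. Proposition~\ref{prop:null} shows that the fraction is
null.

\emph{Case 2: $d$ is odd.} We change the section at infinity. After a
translation of $z$, we have $\varphi=\varepsilon/(bz)$ with
$\varepsilon,b\in A$ coprime and $b\ne0$. The zero scheme $Z$ has ideal
$(b,z)$. We claim that if $x,y$ are sections of $E$ near $Z$, then
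\begin{equation}\label{eq:local}
 s\wedge x=z,\quad s\wedge y=b
 \quad\Longrightarrow\quad x\wedge y\equiv-\varepsilon\pmod{(b,z)}.
\end{equation}
Since $s$ vanishes only in codimension two, $x$ and $y$ are determined up to
multiples of $s$. So it is enough to check one pair. Choose $t_K$ with
$\psi-\varepsilon/(bz)\in\hR$. Then $x=zt_K-(\varepsilon/b)s$ and $y=bt_K$
lie in $P$ by \eqref{eq:P}, and $x\wedge y=-\varepsilon$. This proves
\eqref{eq:local}.

Choose $a_1,a_2\in A$ with $a_1\varepsilon-a_2b=1$, and use the new coordinate
\[
 z'=\frac{a_1z+b}{u},\qquad u=a_2z+\varepsilon.
\]
On $Z$ the function $u$ equals the unit $\varepsilon$. So $Z$ misses the new
section at infinity and has ideal $(b,z')$. The same line is therefore
admissible for $z'$, with a fraction of the form $\varepsilon'/(bz')$. The
trivialization of $\cO(1)$ is multiplied by $u$, so $s$ becomes $u^{-n}s$ and
$\wedge$ becomes $u^{-d}\wedge$. The sections
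\[
 x'=u^{n+d-1}(a_1x+y),\qquad y'=u^{n+d}y
\]
satisfy the hypothesis of \eqref{eq:local} in the new coordinate. Hence
\[
 \varepsilon'\equiv-u^{2n+d-1}a_1\,(x\wedge y)\equiv\varepsilon^{2n+d-1}
 \pmod{(b,z)}.
\]
The exponent is even, so $\varepsilon'$ is the square of a unit modulo $b$.
By Lemma~\ref{lem:square}, the new fraction is null.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pid}]
Since $\Pic A=0$, the first assertion follows from Theorems~\ref{thm:higher}
and~\ref{thm:main}. If \eqref{eq:residue} is surjective, every linking form
bounds by Lemma~\ref{lem:link}(iii), so every bundle is filtered.

Conversely, suppose that every bundle is filtered. Let $\pi\in A$ be prime,
and let $\delta\in A$ be a unit modulo $\pi$. Choose $\varepsilon,c\in A$ with
$\varepsilon\delta-\pi c=1$, and let $E$ have the transition matrix
\[
 \begin{pmatrix}\varepsilon z&c\\ \pi&\delta z^{-1}\end{pmatrix}
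 \in\mathrm{SL}_2(A[z,z^{-1}]).
\]
The first column is an admissible line $s$ with $n=0$, and the second column
serves as $t_\infty$. With $t_K=(-1/\pi,0)$ we find $\psi=-\delta/(\pi z)$.
By Theorem~\ref{thm:main} and Lemma~\ref{lem:compare}, the form
$-\delta xy/\pi$ on $A/(\pi)$ bounds. The classes of these forms generate
$\bigoplus W(\kappa(\fp))$, so \eqref{eq:residue} is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
If $L^{-1}$ is a subbundle of $E$, then $c_2(E\otimes L)=0$ by the Whitney
formula. Conversely, suppose that $c_2(E\otimes\fa^{-1}(n_0))=0$. Choose an
admissible line $\fa\otimes\cO(-n)\to E$, with fraction $(\ft,\varphi)$. By
\eqref{eq:chern},
\[
 c_2(E\otimes\fa^{-1}(n))=(n-n_0)\,c_1(\Lambda\fa^{-2})\,h,
\]
and $\Lambda\fa^{-2}=\ft^{-1}$. Hence $[\fo(M_\varphi)]=k[\ft]$ for some
integer $k$. By Lemma~\ref{lem:invariant}, a reciprocal of degree $m$
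satisfies the same relation, with $\ft^{-1}$ in place of $\ft$ and $m-k$ in
place of $k$.

By Lemma~\ref{lem:euclid}, reciprocals lead to a fraction with $\nu\le1$.
Such a fraction has a reciprocal of degree one with $\nu\le1$. By the same
lemma it also has one of degree two with $\nu\le1$. The maps $k\mapsto1-k$
and $k\mapsto2-k$ compose to $k\mapsto k\pm1$, so we can reach a fraction
with $\nu\le1$ and $k=-1$. Its linking form bounds a balanced lattice by
Lemma~\ref{lem:arithlattice}, and it is null by Proposition~\ref{prop:null}.
Thus $(\ft,\varphi)$ is null. Lemma~\ref{lem:capitulate} and
Proposition~\ref{prop:realize} give a line subbundle of $E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
By Theorem~\ref{thm:higher} we need only consider rank two. Suppose that the
class number is odd. Choose $n$ with $d+2n\in\{1,2\}$. Then some $\mu$ makes
\eqref{eq:chern} vanish, and Theorem~\ref{thm:arith} applies.

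Suppose that the class number is even. Choose an invertible module $J$ with
$x=c_1(J)\notin2\Pic A$, and surjections $A^2\to J$ and $A^2\to A$. Let $E$ be
the kernel of the resulting surjection
\[
 \cO^2\longrightarrow(J\otimes\cO_\infty)\oplus\cO_0,
\]
where $\cO_\infty$ and $\cO_0$ are the structure sheaves of the sections
$z=\infty$ and $z=0$. These are disjoint Cartier divisors, so $E$ is locally
free. Its total Chern class is
\[
 c(E)=\frac{(1+x-h)(1-h)}{1+x}=1-2h+xh.
\]
By \eqref{eq:chern}, $c_2(E\otimes L)=(x+(2n-2)\mu)h\ne0$ for every $L$. So
$E$ is not filtered.
\end{proof}

Three imaginary quadratic rings, none of them Euclidean, illustrate the
result.
\begin{example}
All bundles on the projective line are filtered over the principal ideal
domain $\Z[(1+\sqrt{-19})/2]$. The same holds over $\Z[(1+\sqrt{-23})/2]$,
which has class number three. Over $\Z[\sqrt{-5}]$, which has class number
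two, some bundle of rank two is not filtered.
\end{example}

We close by stating the limits of these results.
\begin{remark}
The last construction gives a bundle which is not filtered over any Dedekind
domain with $\Pic A\ne2\Pic A$. For Dedekind domains that are neither
principal nor rings of $S$-integers, we do not classify the filtered bundles
of rank two in general; Theorem~\ref{thm:main} assumes $\det E\cong\cO(d)$
and $c_2(E)=0$. Our construction also makes no attempt to control the degree
of the line subbundle, so it does not recover the bounds of
\cite{Smirnov2016,SS2020}.
\end{remark}

\section{AI use disclosure}
An AI model found the arguments and wrote this paper. The proofs have not
been formally verified.

\end{document}
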